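\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{Le}[theo]{Lemma}
\newtheorem{Cor}[theo]{Corollary}

\begin{document}
\title{Finding all critical nonlinearities in the quasilinear Smoluchowski-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To every positive $C^1$ diffusion coefficient $a$, in every space dimension $d$, we associate a mass $M_*\in[0,\infty]$ computed from an ordinary differential equation. We prove that $M_*$ is the exact threshold between boundedness and finite time blow-up for radial solutions to the quasilinear Smoluchowski-Poisson system in a ball, and that solutions of mass below $M_*/2$ are bounded in any smooth bounded domain. No growth, monotonicity or concavity condition is imposed on $a$. If $d=1$, all solutions are bounded when $a\notin L^1(1,\infty)$, and blow-up occurs for every mass otherwise. In a ball of dimension $d\ge2$, and in any smooth planar domain, $a$ is critical if and only if the upper limit of $r^{2/d-2}\int_1^r a$ at infinity is positive and finite.
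\end{abstract}

\section{Introduction.}\label{intro}

In a smooth bounded domain $\Omega\subset\RR^d$, $d\ge1$, we consider the system
\begin{align}
\partial_t u&=\operatorname{div}\big(b(u)\,[a(u)\nabla u-u\nabla v]\big)&&\text{in }(0,T)\times\Omega,\label{e1}\\
0&=\Delta v+u-\bar u,\qquad \textstyle\int_\Omega v=0&&\text{in }(0,T)\times\Omega,\label{e2}\\
\partial_\nu u&=\partial_\nu v=0&&\text{on }(0,T)\times\partial\Omega,\label{e3}\\
u(0)&=u_0&&\text{in }\Omega.\label{e4}
\end{align}
Throughout, $a\in C^1((0,\infty))$, $b\in C^2([0,\infty))$ and $u_0\in C(\overline\Omega)$ are positive, and
\[
M:=\int_\Omega u_0,\qquad \bar u:=\frac{M}{|\Omega|},\qquad A(r):=\int_1^r a(z)\,dz.
\]
The choice $b\equiv1$ gives the quasilinear Smoluchowski-Poisson (SP) system, a model for self-gravitating particles and for chemotaxis. We keep the mobility $b$ because it requires almost no extra work. A diffusion coefficient is called \emph{critical} if solutions of small mass are global while solutions of large mass may blow up in finite time.

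For $d=1$ and $b\equiv1$, Cie\'slak and Lauren\c cot \cite{CL10} discovered that the natural candidate $a(r)=1/(1+r)$ is not critical. They proved boundedness of all solutions when $a\notin L^1(1,\infty)$, under a restriction on $a$ near zero. When $a\in L^1(1,\infty)$ they proved blow-up for every mass, provided $r\int_r^\infty a$ has a concave sublinear majorant. In \cite{CL11} they relaxed the second hypothesis and obtained global existence without the first, but left open the possibility of blow-up in infinite time. Recently Cao and Fuest \cite{CF26} proved boundedness for $a(r)=1/(1+r)$ and $b(r)=(1+r)^m$ if $m\notin(-1,0]$ or if $u_0$ is monotone.

For $d\ge2$ the critical power is $a(r)\sim r^{1-2/d}$, see \cite{CL09,CW08}, and \cite{WD10} for non-constant $b$. The threshold mass is known for linear diffusion in the plane \cite{Na95,Na01} and for the critical pure power in $\RR^d$ \cite{BCL09}. Bedrossian, Rodr\'iguez and Bertozzi \cite{BRB11} extended the free energy method to more general diffusions. Their global existence results rest on a lower bound for $a(r)/r^{1-2/d}$ at all large densities.

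The purpose of this paper is to treat all coefficients $a$ in all dimensions. For $\rho>0$, let $U_\rho$ be the radially symmetric solution to
\begin{equation}\label{star}
\nabla A(U)=U\nabla V,\qquad -\Delta V=U,\qquad U(0)=\rho,
\end{equation}
continued as long as it is positive, and set
\begin{equation}\label{Mstar}
\mathcal M(\lambda):=\sup_{\rho>\lambda}\int_{\{U_\rho>\lambda\}}U_\rho\,dx,\qquad M_*:=\lim_{\lambda\to\infty}\mathcal M(\lambda)\in[0,\infty].
\end{equation}
The limit exists because $\mathcal M$ is non-increasing. Our main result (Theorems~\ref{glo} and~\ref{blowup}) says that, for the SP system and for a large class of mobilities,
\begin{quote}
\emph{radial solutions in a ball are global and bounded if $M<M_*$, and finite time blow-up occurs for every $M>M_*$. Without symmetry, and in any domain, solutions are global and bounded if $M<M_*/2$.}
\end{quote}
We also determine when $M_*$ is zero, finite or infinite (Theorem~\ref{value}). With
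\[
\ell^+:=\limsup_{r\to\infty}\frac{A(r)}{r^{2-2/d}},\qquad \ell^-:=\liminf_{r\to\infty}\frac{A(r)}{r^{2-2/d}},
\]
this yields the following complete classification for the SP system. It holds in intervals, in balls and in all smooth bounded planar domains (Corollary~\ref{class}).
\begin{center}
\begin{tabular}{l|c|c}
 & $d=1$ & $d\ge2$\\ \hline
all solutions are global and bounded & $a\notin L^1(1,\infty)$ & $\ell^+=\infty$\\
$a$ is critical & never & $0<\ell^+<\infty$\\
finite time blow-up for every mass & $a\in L^1(1,\infty)$ & $\ell^+=0$
\end{tabular}
\end{center}
The case $d=1$ removes all the additional hypotheses of \cite{CL10,CL11} and excludes the infinite time blow-up left open there. For $d\ge2$ it is the \emph{upper} limit that decides, so strong diffusion along a single sequence of densities prevents collapse. For instance, take $a(r)=e^{-r}$ outside a set of arbitrarily small measure, on which $a$ has spikes making $A(r_n)\ge r_n^2$ along a very sparse sequence $r_n\to\infty$. Then $\ell^-=0$, and yet all solutions are bounded. We do not treat the borderline $M=M_*$. Nor do we prove in general that $M_*/2$ is optimal for non-radial solutions: when $M_*>0$ we obtain this only for $d=2$ and $\ell^-=\ell^+$ (Theorem~\ref{plane}).

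In Section~\ref{cv} we take the density as the independent variable and derive two comparison inequalities. The first is a pointwise form of the symmetrization method of D\'iaz and Nagai \cite{DN95}, see also \cite{KY12}. The second comes from the equation of J\"ager and Luckhaus \cite{JL92} for the cumulated mass. Section~\ref{wp} recalls the local theory, and Section~\ref{ss} estimates $M_*$ using the mass variable of \cite{CL10}. In Section~\ref{glex} one suitably chosen steady state serves as a barrier.

Blow-up is proved in Section~\ref{ftbu}. For the critical pure power, collapsing subsolutions are obtained by dilating one stationary profile \cite{BK13,Ya14}. For general $a$ there is no scale invariance, and no bound on the way $U_\rho$ varies with $\rho$. We therefore insert a uniform core of fixed mass in each $U_\rho$, and run through the envelope of the resulting family with a clock that stops in finite time. A sup-convolution in time, a device borrowed from the theory of viscosity solutions \cite{CIL92}, turns this envelope into a subsolution.

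\section{Change of variables. Blow-up means unbounded support.}\label{cv}

Let $u\in C([0,T)\times\overline\Omega)\cap C^{1,2}((0,T)\times\overline\Omega)$ be a positive solution to \eqref{e1}-\eqref{e4}, and define
\[
\phi(t,\lambda):=\int_\Omega(u(t,x)-\lambda)_+\,dx,\qquad \lambda>0.
\]
This function is continuous, and $\phi(t,\lambda)=0$ exactly when $\lambda\ge\|u(t)\|_\infty$. It is convex in $\lambda$, with left derivative $-|\{u(t)\ge\lambda\}|$ and right derivative $-|\{u(t)>\lambda\}|$. We write $P(E)$ for the perimeter of $E$ relative to $\Omega$, and
\[
\omega(s):=d\,|B_1|^{1/d}s^{1-1/d}
\]
for the perimeter of a ball of volume $s$. All balls are centred at the origin. When $d=1$, radial means even.

By a \emph{test function} at $(t_0,\lambda_0)\in(0,T)\times(0,\infty)$ we mean a function $\psi(t,\lambda)=\psi_1(t)+\psi_2(\lambda)$, defined near that point and equal to $\phi$ at it, with $\psi_1\in C^1$, $\psi_2\in C^2$ and $\psi_2''(\lambda_0)>0$.

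\begin{pr}\label{touch}
Let $\psi$ be a test function at $(t_0,\lambda_0)$ and put $s_0:=-\psi_2'(\lambda_0)$.

(i) Assume that $\phi\le\psi$ near $(t_0,\lambda_0)$ for $t\le t_0$. Then $E:=\{u(t_0)>\lambda_0\}$ has measure $s_0$ and, at $(t_0,\lambda_0)$,
\begin{equation}\label{above}
\partial_t\psi\le b(\lambda_0)\left[-\frac{a(\lambda_0)P(E)^2}{\partial_\lambda^2\psi}+\lambda_0\int_E(u-\bar u)\,dx\right].
\end{equation}

(ii) Assume that $\Omega$ is a ball, that $u$ is radial and non-increasing in $|x|$, and that $0<s_0<|\Omega|$. If $\phi\ge\psi$ near $(t_0,\lambda_0)$ for $t\le t_0$, then, at $(t_0,\lambda_0)$,
\begin{equation}\label{below}
\partial_t\psi\ge b(\lambda_0)\left[-\frac{a(\lambda_0)\omega(s_0)^2}{\partial_\lambda^2\psi}+\lambda_0\big(\psi+\lambda_0s_0-\bar us_0\big)\right].
\end{equation}
\end{pr}

\noindent{\bf Proof.} (i) A convex function touched from above by a $C^2$ function is differentiable at the contact point. Hence $|E|=s_0$ and $|\{u(t_0)=\lambda_0\}|=0$. By dominated convergence, $\phi$ has a time derivative at $(t_0,\lambda_0)$, and $\partial_t\psi\le\partial_t\phi=\int_E\partial_tu$ there.

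Put $\chi_\eps(r):=\min\{1,(r-\lambda_0)_+/\eps\}$ and $D_\eps:=\{\lambda_0<u(t_0)\le\lambda_0+\eps\}$. Multiplying \eqref{e1} by $\chi_\eps(u)$ and using \eqref{e2}-\eqref{e3}, we get at time $t_0$
\[
\int_\Omega\chi_\eps(u)\partial_tu=-\frac1\eps\int_{D_\eps}a(u)b(u)|\nabla u|^2+\int_\Omega\Big(\int_0^uzb(z)\chi_\eps'(z)\,dz\Big)(u-\bar u).
\]
Thus $J:=\lim_{\eps\to0}\eps^{-1}\int_{D_\eps}|\nabla u|^2$ exists, and
\[
\int_E\partial_tu=b(\lambda_0)\Big[-a(\lambda_0)J+\lambda_0\int_E(u-\bar u)\Big].
\]
Next,
\[
\int_0^\eps|D_z|\,dz=\phi(t_0,\lambda_0+\eps)-\phi(t_0,\lambda_0)+s_0\eps\le\frac{\eps^2}{2}\psi_2''(\lambda_0)+o(\eps^2),
\]
so that $\liminf_{\eps\to0}|D_\eps|/\eps\le\psi_2''(\lambda_0)$. Since $\chi_\eps(u)\to\mathbf 1_E$ in $L^1(\Omega)$, the lower semicontinuity of the total variation and the Cauchy-Schwarz inequality give
\[
P(E)^2\le\liminf_{\eps\to0}\Big(\frac1\eps\int_{D_\eps}|\nabla u|\Big)^2\le\psi_2''(\lambda_0)\,J.
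\]
This proves \eqref{above}.

(ii) Regard $u$ as a function of $t$ and of the volume $s=|B_{|x|}|$, and put $k(t,s):=\int_0^su(t,z)\,dz$. Integration of \eqref{e1}-\eqref{e2} over a ball gives
\begin{equation}\label{keq}
\partial_tk=b(u)\big[a(u)\omega(s)^2\partial_su+u(k-\bar us)\big].
\end{equation}
As $-s_0$ is a subgradient of $\phi(t_0,\cdot)$ at $\lambda_0$, we have $|\{u(t_0)>\lambda_0\}|\le s_0\le|\{u(t_0)\ge\lambda_0\}|$, whence $u(t_0,s_0)=\lambda_0$. By monotonicity, $\phi(t,u(t,s))=k(t,s)-su(t,s)$. Therefore $Z:=k-su-\psi(t,u)$ vanishes at $(t_0,s_0)$ and is non-negative nearby for $t\le t_0$. Since $\partial_sZ=-(s+\psi_2'(u))\partial_su$, we find at that point
\[
0\ge\partial_tZ=\partial_tk-\partial_t\psi,\qquad 0\le\partial_s^2Z=-\big(1+\psi_2''(\lambda_0)\partial_su\big)\partial_su.
\]
The second inequality forces $\partial_su\ge-1/\psi_2''(\lambda_0)$, and \eqref{below} follows from the first one and \eqref{keq}. \qed

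\section{Well-posedness.}\label{wp}

We set $S(r):=rb(r)$ and $\Psi(r):=\int_1^ra(z)b(z)\,dz$. The next result is standard, and we only recall why our assumptions on $a$ suffice.

\begin{pr}\label{local}
Problem \eqref{e1}-\eqref{e4} has a unique maximal positive solution
\[
u\in C([0,T_{max})\times\overline\Omega)\cap C^{1,2}((0,T_{max})\times\overline\Omega).
\]
It satisfies $\int_\Omega u(t)=M$ and $u(t)\ge\underline u(t)>0$, where $\underline u'=-\bar uS(\underline u)$ and $\underline u(0)=\min u_0$. If $T_{max}<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T_{max}$. If $\Omega$ is a ball and $u_0$ is radial, or radial and non-increasing, then so is $u(t)$.
\end{pr}

\noindent{\bf Proof.} For smooth data, and coefficients that are smooth and positive on $[0,\infty)$, local existence and the continuation criterion are classical \cite{CW08,WD10}. The function $w=\Psi(u)$ solves
\begin{equation}\label{weq}
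\partial_tw=\Psi'(u)\Delta w-S'(u)\nabla v\cdot\nabla w+\Psi'(u)S(u)(u-\bar u).
\end{equation}
By comparison, $\underline u\le u\le\Sigma$, where $\Sigma'=\Sigma S(\Sigma)$ and $\Sigma(0)=\max u_0$. So $u$ stays in a fixed compact interval of $(0,\infty)$ for a time that is bounded below in terms of $\max u_0$.

In the general case we approximate $a$ in $C^1$ and $b$ in $C^2$ near this interval, and $u_0$ uniformly. The De Giorgi-Nash estimates give equicontinuity up to $t=0$ and H\"older bounds for $t>0$. Schauder estimates for \eqref{weq} then give compactness in $C^{1,2}$ for $t>0$ \cite{LSU}. Existence, the lower bound and the continuation criterion follow. For two solutions, $V:=v_1-v_2$ satisfies
\[
\frac12\frac{d}{dt}\|\nabla V\|_2^2+\int_\Omega(\Psi(u_1)-\Psi(u_2))(u_1-u_2)=\int_\Omega(S(u_1)\nabla v_1-S(u_2)\nabla v_2)\cdot\nabla V.
\]
The inequalities of Young and Gronwall yield uniqueness, and hence the preservation of symmetry.

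If $u_0$ is radial and non-increasing, we choose approximate data of the same kind that are constant near $\partial\Omega$. For the approximate solutions, $z:=\partial_{x_1}w$ satisfies $\nabla\partial_{x_1}v\cdot\nabla w=(\partial_r^2v)z$. Differentiating \eqref{weq}, we see that $z$ solves a homogeneous linear parabolic equation with bounded coefficients in $\Omega\cap\{x_1>0\}$, and it vanishes on the boundary of this set. Thus $z\le0$ there, and the monotonicity passes to the limit. \qed

\section{Steady states. The critical mass.}\label{ss}

With $h(r):=\int_1^ra(z)\,dz/z$, problem \eqref{star} is the Volterra equation
\begin{equation}\label{volt}
h(U(r))=h(\rho)-\int_0^r\xi^{1-d}\int_0^\xi z^{d-1}U(z)\,dz\,d\xi.
\end{equation}
As $h^{-1}$ is locally Lipschitz continuous, it has a unique solution $U_\rho$, which depends continuously on $\rho$ and satisfies $U_\rho'<0$ for $r>0$. This solution reaches every level $\lambda\in(0,\rho)$, because $h(U_\rho(r))\le h(\rho)-\lambda r^2/(2d)$ as long as $U_\rho\ge\lambda$. For $0<\lambda\le\rho$ we put
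\[
s_\rho(\lambda):=|\{U_\rho>\lambda\}|,\qquad m_\rho(\lambda):=\int_{\{U_\rho>\lambda\}}U_\rho,\qquad \phi_\rho(\lambda):=m_\rho(\lambda)-\lambda s_\rho(\lambda).
\]
These functions are continuous in $(\rho,\lambda)$. On $(0,\rho)$ we have $\phi_\rho'=-s_\rho$ and $\phi_\rho''=-m_\rho'/\lambda=\omega(s_\rho)/|U_\rho'|>0$. Differentiating \eqref{volt}, and integrating the identity $(\phi_\rho/\lambda)'=-m_\rho/\lambda^2$, we obtain
\begin{equation}\label{hydro}
\frac{a(\lambda)\omega(s_\rho(\lambda))^2}{\phi_\rho''(\lambda)}=\lambda m_\rho(\lambda),\qquad \phi_\rho(\lambda)=\lambda\int_\lambda^\rho\frac{m_\rho(z)}{z^2}\,dz.
\end{equation}

For $d\ge2$, let $Q$ be the solution to \eqref{star} with $A(r)=r^{2-2/d}$ and $\rho=1$, and let $M_d$ be its total mass. If $d=2$, then $Q=(1+|x|^2/8)^{-2}$ and $M_2=8\pi$. If $d\ge3$, a multiple of $Q^{1-2/d}$ solves the Lane-Emden equation with the subcritical exponent $d/(d-2)$. It therefore vanishes at a finite radius, and $M_d<\infty$ is the Chandrasekhar mass.

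\begin{theo}\label{value}
If $d=1$, then $M_*=0$ when $a\in L^1(1,\infty)$, and $M_*=\infty$ otherwise. If $d\ge2$, then
\[
\max\left\{|B_1|\,(2d\,\ell^+)^{d/2},\ M_d\,(\ell^-)^{d/2}\right\}\le M_*\le M_d\,(\ell^+)^{d/2}.
\]
In particular, $M_*=M_d\,\ell^{d/2}$ if $A(r)/r^{2-2/d}\to\ell\in[0,\infty]$.
\end{theo}

\noindent{\bf Proof of Theorem~\ref{value}.} Let $0<K<\rho$ and $m:=m_\rho(K)$, and let $w:[0,m]\to[K,\rho]$ be the inverse of $m_\rho$. The ball containing the mass $y$ has volume $F_w(y):=\int_0^ydz/w(z)$. The first identity in \eqref{hydro} becomes
\begin{equation}\label{lagr}
A(w(y))=A(K)+\int_y^m\frac{z\,dz}{\omega(F_w(z))^2},\qquad y\in[0,m].
\end{equation}
Since $F_w(z)\ge z/\rho$, we recover the classical bound on the central pressure of a star \cite{Ch39}:
\begin{equation}\label{chandra}
A(\rho)-A(K)\le\frac{\rho^{2-2/d}}{2d}\left(\frac{m_\rho(K)}{|B_1|}\right)^{2/d}.
\end{equation}
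If $d=1$, then $\omega\equiv2$ and equality holds. Hence $\mathcal M(K)^2=8\int_K^\infty a$, which settles this case. If $d\ge2$, we take the upper limit as $\rho\to\infty$ in \eqref{chandra} and get $\mathcal M(K)\ge|B_1|(2d\ell^+)^{d/2}$ for all $K$. The other two bounds come from a monotonicity property.

\begin{Le}\label{mono}
Let $A_i$ and $\mathcal M_i$, $i=1,2$, correspond to two diffusion coefficients, and let $K_1,K_2>0$. If $A_1(r)-A_1(K_1)\le A_2(r)-A_2(K_2)$ for all $r\ge K_1$, then $\mathcal M_1(K_1)\le\mathcal M_2(K_2)$.
\end{Le}

\noindent{\bf Proof of Lemma~\ref{mono}.} Take a steady state for $A_1$ with mass $m$ above the level $K_1$, and let $w_0$ be the corresponding solution to \eqref{lagr}. Define $w_{n+1}$ on $[0,m]$ by
\[
A_2(w_{n+1}(y))=A_2(K_2)+\int_y^m\frac{z\,dz}{\omega(F_{w_n}(z))^2}.
\]
For $n=0$, the right-hand side lies between $A_2(K_2)$ and $A_2(w_0(y))$ by assumption. It is also non-decreasing with respect to $w_n$. By induction the sequence is well defined and $K_2\le w_{n+1}\le w_n$. Its limit $w$ is a bounded solution to \eqref{lagr} for $(A_2,K_2)$, and is thus continuous and decreasing. The radial function equal to $w(y)$ on the sphere enclosing the volume $F_w(y)$ then solves \eqref{volt} for the second coefficient, with $\rho=w(0)$. Its mass above the level $K_2$ is $m$, so $m\le\mathcal M_2(K_2)$. \qed

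\medskip

For the law $Lr^{2-2/d}$ with $L>0$, the steady states are $\rho\,Q(\rho^{1/d}x/\sqrt L)$, so the associated function $\mathcal M$ is identically $M_dL^{d/2}$. If $L>\ell^+$ and $K$ is large, then $A(r)-A(K)\le Lr^{2-2/d}-L$ for $r\ge K$, and Lemma~\ref{mono} gives $\mathcal M(K)\le M_dL^{d/2}$. If $0<L<\ell^-$ and $K>0$, then $Lr^{2-2/d}\le A(r)-A(K)$ for large $r$, and Lemma~\ref{mono} gives $\mathcal M(K)\ge M_dL^{d/2}$. \qed

\section{Global existence.}\label{glex}

\begin{theo}\label{glo}
Assume either that $M<M_*/2$, or that $\Omega$ is a ball, $u_0$ is radial and $M<M_*$. Then $T_{max}=\infty$, and $u$ and $v$ are bounded on $[0,\infty)\times\overline\Omega$. If moreover $\int_0^1a(r)\,dr/r=\infty$, then $u$ has a positive lower bound on $[0,\infty)\times\overline\Omega$.
\end{theo}

No growth condition on $b$ is needed here. The lower bound was obtained in \cite{CL10}, for $d=1$, under the stronger condition $a\notin L^1(0,1)$.

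\medskip

\noindent{\bf Proof of Theorem~\ref{glo}.} We choose $\kappa$ with $M<\kappa M_*$, taking $\kappa<1/2$ in the first case and $\kappa=1$ in the second. There is $s_1>0$ such that
\begin{equation}\label{iso}
P(E)\ge\kappa^{1/d}\omega(|E|)=\kappa\,\omega(|E|/\kappa)\qquad\text{if }0<|E|\le s_1,
\end{equation}
for all open sets $E\subset\Omega$ in the first case and all radial ones in the second.

Indeed, in the first case \eqref{iso} is obvious for $d=1$. For $d\ge2$ it follows by taking $f=\mathbf 1_E$ in the inequality \cite{Ch84}
\[
2^{-1/d}d\,|B_1|^{1/d}\|f\|_{d/(d-1)}\le(1+\eps)\int_\Omega|\nabla f|+C_\eps\|f\|_1,\qquad f\in BV(\Omega),
\]
which results from the sharp Sobolev inequality by a partition of unity and reflection. In the second case take $s_1=|\Omega|/2$, and let $\partial B_r$ be the outermost sphere in the reduced boundary of $E$ in $\Omega$. Up to a null set, $B_r$ contains either $E$ or $\Omega\setminus E$. Hence $|B_r|\ge|E|$, which gives \eqref{iso}.

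Fix $K\ge\max\{\|u_0\|_\infty,M/s_1\}$ and $m\in(M/\kappa,M_*)$. Choose $K'>K$ such that $\kappa(1-K/K')m\ge M$. By \eqref{Mstar} there is $\rho>K'$ with $m_\rho(K')\ge m$, and then
\[
\kappa\phi_\rho(K)\ge\kappa(1-K/K')\,m_\rho(K')\ge M.
\]
Let $C>\max_{[K,\rho]}S$ and $\eps>0$. We claim that
\[
\phi(t,\lambda)<\psi(t,\lambda):=\kappa\phi_\rho(\lambda)+\eps e^{Ct}\qquad\text{on }[0,T_{max})\times[K,\rho].
\]
This holds for $t=0$ and for $\lambda=K$. Suppose that it first fails at $(t_0,\lambda_0)$. If $\lambda_0=\rho$, then $\phi(t_0,\rho)>0$, so the left derivative of $\phi(t_0,\cdot)$ at $\rho$ is negative, while $\phi_\rho'(\rho)=0$. This contradicts $\phi(t_0,\cdot)\le\psi(t_0,\cdot)$. Thus $\lambda_0\in(K,\rho)$ and Proposition~\ref{touch}(i) applies, with
\[
|E|=\kappa s_\rho(\lambda_0),\qquad |E|\le\frac MK\le s_1,\qquad \int_Eu=\kappa m_\rho(\lambda_0)+\eps e^{Ct_0}.
\]
By \eqref{iso} and \eqref{hydro}, $a(\lambda_0)P(E)^2/\partial_\lambda^2\psi\ge\kappa\lambda_0m_\rho(\lambda_0)$. Hence \eqref{above} gives $C\le S(\lambda_0)$, a contradiction. Letting $\eps\to0$ at $\lambda=\rho$, we obtain $u\le\rho$. Therefore $T_{max}=\infty$, and $v$ is bounded by elliptic regularity.

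We turn to the lower bound and put $\lambda_1:=\min\{\min u_0,\bar u/2\}$. For $\lambda\le\lambda_1$, the set $E=\{u(t)>\lambda\}$ satisfies $M\le M/2+\rho|E|$. The relative isoperimetric inequality therefore provides $c_0>0$, independent of $t$ and $\lambda$, such that $P(E)^2\ge c_0|\Omega\setminus E|^{2-2/d}$ whenever $|\Omega\setminus E|>0$. Since $\int_0^1a(r)\,dr/r=\infty$, there is $\mu\in(0,\lambda_1)$ for which
\[
j(\lambda):=\left(\frac{2c_0}{d\,\bar u}\int_\mu^\lambda\frac{a(z)}{z}\,dz\right)^{d/2}
\]
satisfies $j(\lambda_1)=|\Omega|$. Note that $c_0\,a\,j^{2-2/d}/j'=\lambda\bar uj$. We claim that, for every $\eps>0$,
\[
\int_\Omega(\lambda-u(t))_+\,dx=\phi(t,\lambda)-M+\lambda|\Omega|<\int_\mu^\lambda j(z)\,dz+\eps(1+t)
\]
on $[0,\infty)\times[\mu,\lambda_1]$. This is true at $t=0$. At a first contact point $(t_0,\lambda_0)$, we compare one-sided derivatives in $\lambda$. The case $\lambda_0=\mu$ is impossible, as then $|\{u(t_0)\le\mu\}|>0=j(\mu)$. So is $\lambda_0=\lambda_1$, as $|\{u(t_0)<\lambda_1\}|<|\Omega|=j(\lambda_1)$. Proposition~\ref{touch}(i) thus applies, with
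\[
|\Omega\setminus E|=j(\lambda_0),\qquad \int_E(u-\bar u)=\int_{\Omega\setminus E}(\bar u-u)\le\bar uj(\lambda_0).
\]
It gives $\eps\le0$, which proves the claim. Taking $\lambda=\mu$ and $\eps\to0$ yields $u\ge\mu$. \qed

\section{Finite time blow-up.}\label{ftbu}

\begin{theo}\label{blowup}
Let $\Omega$ be a ball and assume that
\begin{equation}\label{mob}
\liminf_{r\to\infty}r^{1-q}\,b(r)>0\qquad\text{for some }q\in(0,1],
\end{equation}
as is the case when $b\equiv1$. For every $M>M_*$ and $T>0$, there is a smooth, positive, radial initial condition of mass $M$ for which $T_{max}\le T$.
\end{theo}

The value $q=0$ cannot be allowed in \eqref{mob}. If $S$ is bounded, the upper bound $\Sigma$ in the proof of Proposition~\ref{local} exists for all times, and so does every solution.

\medskip

\noindent{\bf Proof of Theorem~\ref{blowup}.} Fix $M_*<m_1<m<M$. Choose $\theta\in(0,1)$ and $\eta>0$ such that
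\[
W(y):=\left(\frac{y^{2/d}+\eta}{\theta}\right)^{d/2},\qquad y\ge0,
\]
satisfies $W(m_1)\le m$. The ratio $W(y)/y$ is decreasing, and
\begin{equation}\label{Wode}
\theta\,W'(y)=\big(W(y)/y\big)^{1-2/d}.
\end{equation}
Put $\delta:=(1-\theta)W(0)/4$ and $C_0:=1+e^2\sqrt{120m}/\delta$. By \eqref{Mstar} and \eqref{mob} we can fix $K\ge1$ such that
\begin{equation}\label{K}
\mathcal M(K)\le m_1,\quad \frac mK<|\Omega|,\quad \frac{\bar um}{K}\le\delta,\quad S(\lambda)\ge C_0^3\lambda^{3q/4}\ \text{ for }\lambda\ge K.
\end{equation}

We first turn the steady states into strict subsolutions, with a margin that does not depend on $\rho$. For $\rho\ge K$ set
\[
g_\rho(\lambda):=\lambda\int_\lambda^\rho\frac{W(m_\rho(z))}{z^2}\,dz\quad\text{for }K\le\lambda\le\rho,\qquad g_\rho(\lambda):=0\quad\text{for }\lambda>\rho.
\]
In view of \eqref{hydro}, this amounts to replacing the mass $y$ above each level by $W(y)$. In particular, it creates a core of density $\rho$ and mass $W(0)$. The function $(\rho,\lambda)\mapsto g_\rho(\lambda)$ is continuous and
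\begin{equation}\label{gb}
W(0)\,(1-\lambda/\rho)_+\le g_\rho(\lambda)\le m.
\end{equation}

\begin{Le}\label{core}
For $K<\lambda<\rho$ we have $0<-g_\rho'\le m/\lambda$, $g_\rho''>0$, and
\begin{equation}\label{strict}
\frac{a(\lambda)\,\omega(-g_\rho')^2}{g_\rho''}\le\lambda\,\big(g_\rho-\lambda g_\rho'-4\delta\big).
\end{equation}
\end{Le}

\noindent{\bf Proof of Lemma~\ref{core}.} Put $y:=m_\rho(\lambda)$ and $R:=W(y)/y$. Differentiation gives
\[
g_\rho-\lambda g_\rho'=W(y),\qquad g_\rho''=W'(y)\,\phi_\rho''>0.
\]
Since $0\le g_\rho\le W(y)(1-\lambda/\rho)$ and $W(y)\le m$, the bounds on $g_\rho'$ follow. For $z\in[\lambda,\rho]$ we have $m_\rho(z)\le y$, and therefore $W(m_\rho(z))\ge R\,m_\rho(z)$. By \eqref{hydro}, $g_\rho(\lambda)\ge R\phi_\rho(\lambda)$, so that
\[
-g_\rho'=\frac{W(y)-g_\rho}{\lambda}\le R\,\frac{y-\phi_\rho}{\lambda}=R\,s_\rho.
\]
Using \eqref{hydro} and \eqref{Wode}, we conclude that
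\[
\frac{a(\lambda)\,\omega(-g_\rho')^2}{g_\rho''}\le\frac{R^{2-2/d}}{W'(y)}\,\lambda y=\theta\lambda W(y)\le\lambda\,(W(y)-4\delta),
\]
which is \eqref{strict}. \qed

\medskip

We next define the envelope of this family and a clock:
\[
G_\rho:=\max_{K\le\rho'\le\rho}g_{\rho'},\qquad \tau(\rho):=\int_K^\infty G_\rho(\lambda)\,\lambda^{-1-q/2}\,d\lambda.
\]
The function $G_\rho(\lambda)$ is continuous, non-decreasing in $\rho$, and positive exactly when $\lambda<\rho$. Hence $\tau$ is a continuous increasing bijection from $[K,\infty)$ onto an interval $[0,\tau_*)$, and $\tau_*\le2m/q<\infty$. Define the continuous function $H$ on $(-\infty,\tau_*)\times[K,\infty)$ by
\[
H(\tau(\rho),\lambda):=G_\rho(\lambda),\qquad H(t,\lambda):=0\quad\text{for }t\le0.
\]

\begin{Le}\label{holder}
For $t'\le t<\tau_*$ and $\lambda\ge K$,
\[
0\le H(t,\lambda)-H(t',\lambda)\le\lambda^{q/4}\sqrt{8m\,(t-t')}.
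\]
\end{Le}

\noindent{\bf Proof of Lemma~\ref{holder}.} The difference $D:=H(t,\cdot)-H(t',\cdot)$ takes values in $[0,m]$. By Lemma~\ref{core}, both terms are non-increasing and $(m/\lambda)$-Lipschitz continuous on $[\lambda,\infty)$. Thus $D(z)\ge D(\lambda)-m(z-\lambda)/\lambda$ for $z\ge\lambda$. Integrating over $[\lambda,\lambda+\lambda D(\lambda)/m]\subset[\lambda,2\lambda]$, we find
\[
t-t'\ge\int_K^\infty D(z)\,z^{-1-q/2}\,dz\ge\frac{\lambda D(\lambda)^2}{2m}\,(2\lambda)^{-1-q/2}\ge\frac{D(\lambda)^2}{8m\,\lambda^{q/2}},
\]
as claimed. \qed

\medskip

The subsolution is the sup-convolution
\[
\underline\phi(t,\lambda):=\sup_{\sigma\ge0}\big\{H(t-\sigma,\lambda)-c(\sigma)\big\},\qquad c(\sigma):=\delta\big(1+e^{-\sigma^{1/4}}\big)\in(\delta,2\delta].
\]
It is continuous on $[0,\tau_*)\times[K,\infty)$ and less than $m$. It is negative for $t\le\tau(\rho)$ and $\lambda\ge\rho$. As the system is autonomous, we may start the solution at any time $t_1$.

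\begin{Le}\label{comp}
Let $0\le t_1<t_2<\tau_*$ and let $u$ be a radial non-increasing solution on $[t_1,t_2]$. If $\phi>\underline\phi$ for $t=t_1$ and for $\lambda=K$, then $\phi>\underline\phi$ on $[t_1,t_2]\times[K,\infty)$.
\end{Le}

\noindent{\bf Proof of Lemma~\ref{comp}.} Suppose not. Since $\underline\phi<0$ for large $\lambda$, there is a first contact point $(t_0,\lambda_0)$, with $t_0>t_1$ and $\lambda_0>K$. There $\underline\phi=\phi\ge0$. So the supremum is attained at some $\sigma\in[0,t_0)$, and $H(t_0-\sigma,\lambda_0)>0$. By maximality and Lemma~\ref{holder},
\begin{equation}\label{opt}
c(\sigma)-c(\sigma')\le\lambda_0^{q/4}\sqrt{8m\,(\sigma'-\sigma)}\qquad\text{for all }\sigma'>\sigma.
\end{equation}
This excludes $\sigma=0$, because $c(0)-c(\sigma')\sim\delta(\sigma')^{1/4}$ as $\sigma'\to0$. If $0<\sigma\le1$, then $c(\sigma)-c(16\sigma)\ge\delta e^{-2}\sigma^{1/4}$, and \eqref{opt} with $\sigma'=16\sigma$ gives $\sigma^{-1/4}\le C_0\lambda_0^{q/4}$. The same bound is trivial if $\sigma>1$. Hence, by \eqref{K},
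\begin{equation}\label{slow}
-c'(\sigma)\le\frac\delta4\,\sigma^{-3/4}\le\frac\delta4\,S(\lambda_0).
\end{equation}

Choose $\rho$ with $\tau(\rho)\le t_0-\sigma$ and $g_\rho(\lambda_0)=H(t_0-\sigma,\lambda_0)$. This value is positive, so $\lambda_0<\rho$. Then
\[
\psi(t,\lambda):=g_\rho(\lambda)-c(t-t_0+\sigma)
\]
is a test function at $(t_0,\lambda_0)$, and $\psi\le\underline\phi\le\phi$ nearby for $t\le t_0$. Moreover $s_0=-g_\rho'(\lambda_0)$ satisfies $0<s_0\le m/K<|\Omega|$. Proposition~\ref{touch}(ii), \eqref{strict} and \eqref{K} give
\[
-c'(\sigma)\ge S(\lambda_0)\,\big[4\delta-c(\sigma)-\bar us_0\big]\ge\delta\,S(\lambda_0),
\]
which contradicts \eqref{slow}. \qed

\medskip

It remains to choose the initial condition. Put $\eps:=(M-m)/3$. Fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, $K\int_\Omega\zeta\le\eps$, and $\zeta=1$ on some ball $B_{r_0}$. At a time $t_1$ to be specified, we prescribe
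\[
u(t_1)=u_0:=\frac{\eps}{|\Omega|}+\beta,
\]
where $\beta\ge0$ is smooth, radial and non-increasing, has mass $M-\eps$, and is supported in $B_{r_1}$ for some $r_1\le r_0$.

As long as the solution exists and $t\le t_1+1$, Proposition~\ref{local} bounds $u$ from below by a positive constant independent of $\beta$. Outside $B_{r_0}$, monotonicity gives $u\le M/|B_{r_0}|$, and \eqref{e2} gives $|\nabla v|\le M/|\partial B_{r_0}|$. Therefore
\[
\frac{d}{dt}\int_\Omega\zeta u=\int_{\Omega\setminus B_{r_0}}\big(\Psi(u)\Delta\zeta+S(u)\nabla v\cdot\nabla\zeta\big)\ge-C_1,
\]
where $C_1>0$ depends neither on $\beta$ nor on $t_1$. Consequently,
\begin{equation}\label{leak}
\phi(t,K)\ge\int_\Omega\zeta\,(u-K)\ge M-2\eps-C_1(t-t_1).
\end{equation}

Now take $t_1=\tau(\rho_1)$, with $\rho_1$ so large that $\tau_*-t_1\le\min\{1,T,\eps/C_1\}$. Then take $r_1$ so small that $\rho_1|B_{r_1}|\le\eps$. By \eqref{leak}, $\phi(t,K)\ge m>\underline\phi(t,K)$ for $t<\tau_*$. For $K\le\lambda\le\rho_1$ we have
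\[
\phi(t_1,\lambda)\ge\int_{B_{r_1}}(u_0-\rho_1)\ge M-2\eps>\underline\phi(t_1,\lambda),
\]
while $\underline\phi(t_1,\lambda)<0$ for $\lambda\ge\rho_1$. If the solution existed on $[t_1,\tau_*]$, then Lemma~\ref{comp} and \eqref{gb} would give, for all large $\rho$,
\[
\phi(\tau(\rho),\rho/2)>g_\rho(\rho/2)-2\delta\ge\frac{W(0)}2-2\delta>0.
\]
Thus $\|u(\tau(\rho))\|_\infty>\rho/2$ for all large $\rho$, which is impossible for a continuous function on $[t_1,\tau_*]\times\overline\Omega$. The life span of the solution is therefore at most $\tau_*-t_1\le T$. \qed

\medskip

In the plane, the restriction to balls can be removed from the classification. We use the localized moment method of Nagai \cite{Na01} and of Senba and Suzuki \cite{SS01}, which needs only an upper bound on $A$.

\begin{theo}\label{plane}
Let $d=2$, $b\equiv1$ and $M>4\pi\ell^+$. There is a smooth positive initial condition of mass $M$ for which $T_{max}<\infty$. In particular, if $\ell^-=\ell^+$, the threshold in $\Omega$ is exactly $M_*/2=4\pi\ell^+$.
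\end{theo}

\noindent{\bf Proof of Theorem~\ref{plane}.} Fix $L>\ell^+$ with $2c_1:=M^2/\pi-4LM>0$, and fix $x_0\in\partial\Omega$. Let $X$ map a neighbourhood $N$ of $x_0$ in $\overline\Omega$ conformally onto an upper half-disc, smoothly up to the boundary, with $X(N\cap\partial\Omega)\subset\RR$, $X(x_0)=0$ and $|X'(x_0)|=1$. Let $\Gamma$ be the Neumann Green function of $\Omega$. For $y\in N$, the function
\[
x\mapsto\Gamma(x,y)+\frac1{2\pi}\log\Big(|X(x)-X(y)|\,|X(x)-\overline{X(y)}|\Big)
\]
has Laplacian $1/|\Omega|$, satisfies the Neumann condition on $N\cap\partial\Omega$, and is bounded in $L^1(N)$ uniformly in $y$. Its gradient is therefore uniformly bounded near $x_0$. For $y\notin N$, the same holds for $\Gamma(\cdot,y)$ itself.

Let $\zeta$ be smooth, radial and non-decreasing, equal to $|z|^2$ for $|z|\le1$ and constant for $|z|\ge2$. For small $r>0$, put $\zeta_r(z):=r^2\zeta(z/r)$ and $w:=\zeta_r\circ X$, extended by a constant to $\Omega$. Then $\partial_\nu w=0$, and $I:=\int_\Omega wu$ satisfies
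\[
\frac{dI}{dt}=\int_\Omega A(u)\Delta w+\frac12\int_\Omega\int_\Omega\Theta(x,y)u(x)u(y)\,dx\,dy,
\]
where $\Theta:=\nabla w(x)\cdot\nabla_x\Gamma+\nabla w(y)\cdot\nabla_y\Gamma$. Set $f:=(|X'|^2\circ X^{-1})\nabla\zeta_r$ and extend it by $f(\bar z)=\overline{f(z)}$. For $x,y\in N$, with $z=X(x)$ and $\xi=X(y)$,
\[
\Theta=-\frac1{2\pi}\left[\frac{(f(z)-f(\xi))\cdot(z-\xi)}{|z-\xi|^2}+\frac{(f(z)-f(\bar\xi))\cdot(z-\bar\xi)}{|z-\bar\xi|^2}\right]+O(r),
\]
and $\Theta=O(r)$ outside $N\times N$. The Lipschitz constant of $f$ is bounded independently of $r$, and that of $f(z)-2z$ on $\{|z|\le r\}$ is $O(r)$. So $\Theta$ is bounded, and $\Theta=-2/\pi+O(r)$ on $N_r\times N_r$, where $N_r:=\{|X|\le r\}$. Likewise $\Delta w$ is bounded, is supported in $N_{2r}$, and equals $4+O(r)$ on $N_r$. Finally, $\int_{\Omega\setminus N_r}u\le I/r^2$.

If $u_0\ge\mu>0$, then $u\ge\mu e^{-\bar u}$ for $t\le1$, whence $|A(u)|\le Lu+C_\mu$. Altogether,
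\[
\frac{dI}{dt}\le-2c_1+C\left(r+\frac{I}{r^2}+C_\mu r^2\right),\qquad 0<t<\min\{1,T_{max}\},
\]
with $C$ independent of $\mu$, $r$ and $u_0$. Let $u_0$ be the sum of $\mu$ and of a smooth bump so close to $x_0$ that $I(0)\le2\mu|\Omega|r^2\max\zeta$. Choosing first $\mu$ and then $r$ small, we obtain $I(0)<c_1$ and $dI/dt\le-c_1$ on the whole interval. Since $I\ge0$, this forces $T_{max}<1$. The last assertion follows from Theorems~\ref{value} and~\ref{glo}. \qed

\medskip

Theorems~\ref{value}, \ref{glo}, \ref{blowup} and~\ref{plane} together give the classification announced in the introduction.

\begin{Cor}\label{class}
Let $b\equiv1$, and let $\Omega$ be a ball of $\RR^d$, $d\ge1$, or any smooth bounded planar domain. Every positive $a\in C^1((0,\infty))$ falls into exactly one of the following cases.
\begin{itemize}
\item[(i)] Either $d=1$ and $a\notin L^1(1,\infty)$, or $d\ge2$ and $\ell^+=\infty$. Then all solutions to \eqref{e1}-\eqref{e4} are global and bounded.
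\item[(ii)] Either $d=1$ and $a\in L^1(1,\infty)$, or $d\ge2$ and $\ell^+=0$. Then, for every $M>0$, some solution of mass $M$ blows up in finite time.
\item[(iii)] $d\ge2$ and $0<\ell^+<\infty$. Then all solutions of small mass are global and bounded, and for every sufficiently large $M$ some solution of mass $M$ blows up in finite time.
\end{itemize}
\end{Cor}

\begin{thebibliography}{99}

\bibitem{BK13} J.~Bedrossian and I.C.~Kim, \textit{Global existence and finite time blow-up for critical Patlak-Keller-Segel models with inhomogeneous diffusion}, SIAM J. Math. Anal. \textbf{45} (2013), 934--964.

\bibitem{BRB11} J.~Bedrossian, N.~Rodr\'iguez, and A.L.~Bertozzi, \textit{Local and global well-posedness for aggregation equations and Patlak-Keller-Segel models with degenerate diffusion}, Nonlinearity \textbf{24} (2011), 1683--1714.

\bibitem{BCL09} A.~Blanchet, J.A.~Carrillo, and Ph.~Lauren\c cot, \textit{Critical mass for a Patlak-Keller-Segel model with degenerate diffusion in higher dimensions}, Calc. Var. Partial Differential Equations \textbf{35} (2009), 133--168.

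\bibitem{CF26} X.~Cao and M.~Fuest, \textit{Absence of critical mass phenomena in one-dimensional critical quasilinear Keller-Segel systems}, arXiv:2606.18006.

\bibitem{Ch39} S.~Chandrasekhar, \textit{An Introduction to the Study of Stellar Structure}, Univ. of Chicago Press, Chicago, 1939.

\bibitem{Ch84} P.~Cherrier, \textit{Meilleures constantes dans des in\'egalit\'es relatives aux espaces de Sobolev}, Bull. Sci. Math. \textbf{108} (1984), 225--262.

\bibitem{CL09} T.~Cie\'slak and Ph.~Lauren\c cot, \textit{Finite time blow-up for radially symmetric solutions to a critical quasilinear Smoluchowski-Poisson system}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 237--242.

\bibitem{CL10} T.~Cie\'slak and Ph.~Lauren\c cot, \textit{Looking for critical nonlinearity in the one-dimensional quasilinear Smoluchowski-Poisson system}, Discrete Contin. Dyn. Syst. \textbf{26} (2010), 417--430; arXiv:0902.3378.

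\bibitem{CL11} T.~Cie\'slak and Ph.~Lauren\c cot, \textit{Global existence vs. blowup for the one dimensional quasilinear Smoluchowski-Poisson system}, arXiv:1002.1279.

\bibitem{CW08} T.~Cie\'slak and M.~Winkler, \textit{Finite-time blow-up in a quasilinear system of chemotaxis}, Nonlinearity \textbf{21} (2008), 1057--1076.

\bibitem{CIL92} M.G.~Crandall, H.~Ishii, and P.-L.~Lions, \textit{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DN95} J.I.~D\'iaz and T.~Nagai, \textit{Symmetrization in a parabolic-elliptic system related to chemotaxis}, Adv. Math. Sci. Appl. \textbf{5} (1995), 659--680.

\bibitem{JL92} W.~J\"ager and S.~Luckhaus, \textit{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. \textbf{329} (1992), 819--824.

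\bibitem{KY12} I.~Kim and Y.~Yao, \textit{The Patlak-Keller-Segel model and its variations: properties of solutions via maximum principle}, SIAM J. Math. Anal. \textbf{44} (2012), 568--602.

\bibitem{LSU} O.A.~Ladyzhenskaya, V.A.~Solonnikov, and N.N.~Uraltseva, \textit{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{Na95} T.~Nagai, \textit{Blow-up of radially symmetric solutions to a chemotaxis system}, Adv. Math. Sci. Appl. \textbf{5} (1995), 581--601.

\bibitem{Na01} T.~Nagai, \textit{Blowup of nonradial solutions to parabolic-elliptic systems modeling chemotaxis in two-dimensional domains}, J. Inequal. Appl. \textbf{6} (2001), 37--55.

\bibitem{SS01} T.~Senba and T.~Suzuki, \textit{Chemotactic collapse in a parabolic-elliptic system of mathematical biology}, Adv. Differential Equations \textbf{6} (2001), 21--50.

\bibitem{WD10} M.~Winkler and K.C.~Djie, \textit{Boundedness and finite-time collapse in a chemotaxis system with volume-filling effect}, Nonlinear Anal. \textbf{72} (2010), 1044--1064.

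\bibitem{Ya14} Y.~Yao, \textit{Asymptotic behavior for critical Patlak-Keller-Segel model and a repulsive-attractive aggregation equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 81--101.

\end{thebibliography}
\end{document}
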